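\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\bhor}{\partial_h}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{A sub-Riemannian Carnot group with\\ infinite-dimensional horofunction boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

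\begin{abstract}
We construct a Carnot group whose horofunction boundary, for the sub-Riemannian metric, contains a Hilbert cube, and hence a copy of every compact metrizable space. In contrast, the boundary of a Carnot group $G$ has dimension at most $\dim(G)-1$ whenever the distance is definable in an o-minimal structure, as it is in step two. It follows that the sub-Riemannian sphere of our example is not definable in any o-minimal structure.
\end{abstract}

\section{Introduction}

Boundaries at infinity are a basic tool in the large-scale geometry of groups. The horofunction boundary needs no curvature assumption, which makes it a natural candidate for a boundary theory of nilpotent groups. Such a theory begins with Carnot groups and their sub-Riemannian metrics, and its first task is to decide how large the boundary can be.

For a proper geodesic space $(X,d)$ with basepoint $e$, put $\iota(q)=d(q,\cdot)-d(q,e)$. The \emph{horofunction boundary} $\bhor X$ consists of the locally uniform limits of the functions $\iota(q)$ which are not themselves of this form.

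The boundary of a smooth or polyhedral normed space is a sphere \cite{schilling}. For the 3-dimensional Heisenberg group, Klein and Nicas \cite{KN} computed the boundary of the sub-Riemannian metric, and Fisher and Nicolussi Golo \cite{FNG} that of the polygonal sub-Finsler metrics. In these cases the dimension is one less than that of the group. Fisher \cite{F} calls this the \emph{expected dimension} and asks which Carnot groups have it. Working with layered sup norms, he finds it in the higher Heisenberg groups and reports smaller values in filiform groups. To our knowledge, no sub-Riemannian Carnot group was known to exceed it. For the sub-Riemannian metric we therefore ask:
\begin{enumerate}
\item Is the dimension of $\bhor G$ always at most $\dim(G)-1$?
\item Is it at least always finite?
\end{enumerate}

Throughout, dimension means covering dimension, and Carnot groups carry sub-Riemannian metrics. When the distance is tame, the expected upper bound follows from known results.

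\begin{thma}
If the distance of a Carnot group $G$ is definable in an o-minimal expansion of the real field, then $\dim\bhor G\le\dim(G)-1$. This holds whenever $G$ has step at most two.
\end{thma}

To go beyond the tame case we need a supply of horofunctions. To a Carnot group $N$ and an integer $k$ we associate a Carnot group $G_k(N)$, which extends $N$ by the dual of the space of polynomials of degree at most $k$. The filiform groups are the case $N=\R$. A single one of these groups has a horofunction for each member of a large family of polynomials.

\begin{thmb}
Let $P$ be an irreducible polynomial of homogeneous degree $k$ on $N$ with a nonsingular real zero. Then the value function of an explicit minimization problem, whose only integral constraint is a bound on $\int P^2\,dx$, is a horofunction of $G_{2k}(N)$ up to an additive constant.
\end{thmb}

The polynomials in Theorem B depend on finitely many parameters, but the limits of the associated horofunctions do not. This gives our main result, which answers both questions in the negative.

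\begin{thmc}
There is a Carnot group of rank $7$ and step $25$ whose horofunction boundary contains a Hilbert cube. In particular, this boundary is infinite-dimensional, and every compact metrizable space embeds in it.
\end{thmc}

The sphere of the flat Martinet structure is not subanalytic, but it is still tame, since it belongs to the exp-log category \cite{ABCK}. Theorems A and C show that no enlargement of this kind can cover all Carnot groups.

\begin{cord}
The unit sphere of the group in Theorem C is not definable in any o-minimal expansion of the real field.
\end{cord}

Several ingredients have antecedents. The use of a constraint $\int P^2\,dx$ to hold a path near $\{P=0\}$ goes back to the abnormal minimizers of Montgomery \cite{M} and Liu--Sussmann \cite{LS}, and it underlies the nonsmooth geodesics of \cite{C+}. Hakavuori \cite{H} realized trajectories of polynomial differential equations as abnormal curves in Carnot groups. Bodart and Tashiro \cite{BT} produced a continuum of Busemann points in a Cayley graph of the Cartan group. Finally, the device of sampling a fast oscillation by narrow spikes is borrowed from Boshernitzan's universal formulae \cite{B}.

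\section{Background and notation}

We refer to \cite{LD} for Carnot groups. We write $r^+=\max(r,0)$ and $r^-=\max(-r,0)$.

\subsection{Carnot groups}

A Carnot group $N$ is a simply connected Lie group with stratified Lie algebra $V_1\oplus\dots\oplus V_s$ and an inner product on $V_1$. Its rank is $\dim V_1$. A Lipschitz curve $n(\cdot)$ is \emph{horizontal} if its left-trivialized velocity lies in $V_1$ almost everywhere, and $|dn|=|\dot n|\,d\tau$ denotes its length element. The distance $d$ is the infimum of the lengths of horizontal curves. It is proper and geodesic, induces the manifold topology, and is homogeneous under the dilations $\delta_\lambda$. We use exponential coordinates and give coordinates on $V_j$ the weight $j$. The \emph{degree} of a polynomial always means its homogeneous degree for these weights.

\subsection{Horofunction boundary of a Carnot group}

For $1$-Lipschitz functions on a Carnot group $G$, pointwise and locally uniform convergence agree, and the closure of $\iota(G)$ is compact. A function in this closure lies in $\bhor G$ exactly when, for each $r>0$, it takes the value $-r$ somewhere on the sphere of radius $r$ about $e$. Hence $\bhor G$ is compact, and it contains every limit of a sequence $\iota(q_l)$ with $q_l\to\infty$.

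We call $f$ a \emph{horofunction up to a constant} if $f-f(e)\in\bhor G$. This class of functions is closed under finite pointwise limits.

\subsection{The groups $G_k(N)$}

Let $\cF$ be the space of polynomials of degree at most $k$ on $N$. It is finite-dimensional and invariant under left translations and dilations. We write $\ev_n\in\cF^*$ for evaluation at $n$. Define $G_k(N)=N\times\cF^*$ with the product
\[
(n,\mu)(n',\mu')=(nn',\,\mu+n_*\mu'),\qquad (n_*\mu')(f)=\mu'\bigl(f(n\,\cdot)\bigr).
\]
The maps $(n,\mu)\mapsto(\delta_\lambda n,\lambda(\delta_\lambda)_*\mu)$ are automorphisms. They define a grading whose first layer is $V_1\oplus\R\,\ev_e$. This layer generates, because the functionals $\ev_n=n_*\ev_e$ span $\cF^*$. We declare $\ev_e$ to be a unit vector orthogonal to $V_1$. Then $G_k(N)$ is a Carnot group, of step $k+1$ if $k+1$ is at least the step of $N$. For $g=(n,\mu)$ we put $x(g)=\mu(1)$.

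A \emph{timed path} is a pair $\gamma=(x(\cdot),n(\cdot))$ consisting of a real Lipschitz function and a horizontal curve in $N$ on a common compact interval. The ``clock'' $x$ may run backwards. Only its increments matter, so timed paths can be concatenated. We set
\[
\cost(\gamma)=\int\Bigl(\sqrt{\dot x^2+|\dot n|^2}-\dot x\Bigr)d\tau\ \ge 0,\qquad I_\gamma=\int\ev_{n}\,dx\in\cF^*.
\]
Moving in $N$ with the clock stopped costs the length travelled and adds nothing to $I_\gamma$. Advancing the clock by $T$ at a fixed point $n$ costs nothing and adds $T\,\ev_n$.

The horizontal curves of $G_k(N)$ are the curves $(n,\mu)$ with $n$ horizontal and $\dot\mu=\dot x\,\ev_n$. Therefore
\begin{equation}\label{eq:dist}
d\bigl((n_0,\mu_0),(n,\mu)\bigr)=\mu(1)-\mu_0(1)+\inf\{\cost(\gamma):\gamma\text{ from }n_0\text{ to }n,\ I_\gamma=\mu-\mu_0\}.
\end{equation}

For a measurable set of times $U$, let $\cost(U)$ be the cost integral restricted to $U$.

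\begin{lemma}\label{lem:cost}
For every timed path the following hold.
\begin{enumerate}[(a)]
\item $\cost(U)\ge2\int_U(\dot x)^-d\tau$.
\item If $q$ is a measurable function of time, $\lambda>0$, and $\lambda q^2\le1$ on $U$, then
\[
\cost(U)+\lambda\int_Uq^2\,dx\ \ge\ \int_U|q|\sqrt{2\lambda-\lambda^2q^2}\;|dn|.
\]
\item Where $\dot x>0$, the integrand of the cost is at most $|\dot n|^2/(2\dot x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) are immediate. For (b), apply the Cauchy--Schwarz inequality to $(\dot x,|\dot n|)$ and the unit vector $\bigl(1-\lambda q^2,\sqrt{2\lambda q^2-\lambda^2q^4}\bigr)$.
\end{proof}

\section{Horofunction boundaries of tame Carnot groups}

We use \cite{vdD} for o-minimal structures, together with the following theorem on Hausdorff limits.

\begin{theorem}[see \cite{LSp}]\label{thm:limits}
Let $(A_q)_{q\in\R^n}$ be a uniformly bounded definable family of nonempty compact sets. There is a definable family of compact sets $(B_y)_{y\in Y}$, with $Y$ compact, which depends continuously on $y$ in the Hausdorff metric and contains every $A_q$, such that
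\[
Y'=\{y\in Y: B_y\ne A_q\text{ for all }q\}
\]
has dimension less than $n$.
\end{theorem}

\begin{proof}[Proof of Theorem A]
Identify $G$ with $\R^n$, and its one-point compactification with $S^n$. Every $f\in\overline{\iota(G)}$ satisfies $|f(g)|\le d(e,g)\le C(1+|g|)$, where $|g|$ is the Euclidean norm. Let $A(f)\subset S^n\times\R$ be the graph of $f(g)/(1+|g|^2)$, extended by $0$ at infinity. The map $f\mapsto A(f)$ is continuous and injective on a compact space, so it is an embedding.

Apply Theorem~\ref{thm:limits} to the definable family $A_q=A(\iota(q))$. Then $\bhor G$ embeds in $\{B_y:y\in Y'\}$. By definable choice there is a definable set $Y''\subseteq Y'$ which indexes each of these sets exactly once. By cell decomposition, $Y''$ is a countable union of compact sets of dimension at most $n-1$, and $y\mapsto B_y$ is an embedding on each of them. The countable sum theorem \cite{E} gives $\dim\bhor G\le n-1$.

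Agrachev and Gauthier \cite{AG} proved that small spheres are subanalytic for analytic medium-fat structures, a class which includes all those of step at most two. A compact subanalytic set is definable in the o-minimal structure $\R_{\mathrm{an}}$. Since dilations and the group law are polynomial, definability of one sphere implies definability of $d$.
\end{proof}

The last sentence of this proof also shows that Corollary D follows from Theorems A and C.

\section{Horofunctions from polynomials}

We now give the precise form of Theorem B. In this section $\cF$ consists of the polynomials of degree at most $2k$ on $N$.

\begin{thmb}
Let $P$ be a polynomial of degree exactly $k$ on $N$ which is irreducible over $\R$. Let $n_0$ be a zero of $P$ at which the ordinary differential $dP$ is nonzero. For $g=(n,\mu)\in G_{2k}(N)$, set
\[
u_P(g)=\inf\Bigl\{\cost(\gamma):\gamma\text{ from }n_0\text{ to }n,\ \int_\gamma P^2\,dx\le\mu(P^2)\Bigr\}.
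\]
Then $x+u_P$ is a horofunction of $G_{2k}(N)$ up to a constant.
\end{thmb}

We call $\int_\gamma P^2\,dx$ the \emph{budget} used by $\gamma$. The idea of the proof is that a long wait near the zero set of $P$ adjusts every other coordinate almost for free.

\begin{proof}
The function $u_P$ is finite by \eqref{eq:dist}. The infimum does not change if we require equality in the constraint. Indeed, unused budget can be spent at the start by moving to a nearby point where $P\ne0$, advancing the clock there, and returning. This has arbitrarily small cost.

Fix $\eps>0$. Let $Z$ be the set of nonsingular zeros of $P$ in the open $\eps$-ball about $n_0$. It is a nonempty smooth hypersurface. Suppose that $f\in\cF$ and that $f$ and $df$ vanish on $Z$. Two coprime polynomials cannot both vanish on a hypersurface, so $f=Pf_1$. On $Z$ we have $0=df=f_1\,dP$, so $P$ also divides $f_1$. Comparing degrees gives $f\in\R P^2$.

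As $\cF$ is finite-dimensional, there is a nonempty set $\Sigma\subset Z$ with $|\Sigma|\le\dim\cF$ such that vanishing of $f$ and $df$ on $\Sigma$ already forces $f\in\R P^2$. Dually, every $\nu\in\cF^*$ with $\nu(P^2)=0$ has the form
\begin{equation}\label{eq:jets}
\nu(f)=\sum_{a\in\Sigma}\bigl(c_af(a)+df_a(w_a)\bigr)
\end{equation}
for some scalars $c_a$ and vectors $w_a$.

Put $\mu_\Sigma=\sum_{a\in\Sigma}\ev_a$ and $q_l=(n_0,-l\mu_\Sigma)$. Then $q_l\to\infty$ as $l\to\infty$. By \eqref{eq:dist},
\[
F_l(g):=d(q_l,g)-l|\Sigma|-x(g)=\inf\{\cost(\gamma):\gamma\text{ from }n_0\text{ to }n,\ I_\gamma=\mu+l\mu_\Sigma\}.
\]
Since $\mu_\Sigma(P^2)=0$, we have $F_l\ge u_P$.

Conversely, let $\gamma$ go from $n_0$ to $n$ with budget exactly $\mu(P^2)$, and write $\nu=\mu-I_\gamma$ in the form \eqref{eq:jets}. For large $l$, build a timed path $\gamma_l$ as follows. For each $a\in\Sigma$ in turn, go from $n_0$ to $a+w_a/l$ with the clock stopped, advance the clock by $l+c_a$, and return to $n_0$. Then follow $\gamma$. We can arrange that $\cost(\gamma_l)\le\cost(\gamma)+2\eps|\Sigma|$, and Taylor's formula gives
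\[
I_{\gamma_l}=l\mu_\Sigma+\nu+I_\gamma+O(1/l)=l\mu_\Sigma+\mu+O(1/l).
\]
So the horizontal curve from $q_l$ determined by $\gamma_l$ ends at a point which tends to $g$. It follows that $\limsup_lF_l(g)\le u_P(g)+2\eps\dim\cF$.

A subsequential limit of $x+F_l$ is thus a horofunction up to a constant which lies between $x+u_P$ and $x+u_P+2\eps\dim\cF$. Now let $\eps\to0$.
\end{proof}

\section{An infinite-dimensional horofunction boundary}

Let $H=\mathbb C\times\R$ be the Heisenberg group, with coordinates $(y,z)$ in which horizontal curves satisfy $dz=\frac12\im(\bar y\,dy)$ and have length element $|dy|$. Put
\[
M=H\times H\times\R,\qquad N=M\times\R,\qquad G=G_{24}(N).
\]
We write $m=(y_1,z_1,y_2,z_2,s)$ for points of $M$, and $v$ for the last coordinate of $N$. The group $G$ has rank $7$ and step $25$. For $g=(n,\mu)\in G$, let $v(g)$ be the last coordinate of $n$, and let $b(g)=\mu(v^4)$.

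\begin{thmc}
The boundary $\bhor G$ contains a Hilbert cube, all of whose elements are functions of $x$, $v$ and $b$.
\end{thmc}

Here is the idea. A path can gain budget by running the clock backwards where $P\neq0$. We will choose $P$ so that this is more efficient at certain distant sites, which can be reached only by paying for a trip along a prescribed track. The horofunction then records the trade-off between the length of the trip and the efficiency of the site, and this trade-off can be made essentially arbitrary.

Section~\ref{sec:model} defines the functions which describe the trade-off. In Sections~\ref{sec:tracks} and~\ref{sec:limit} we show that each track gives a horofunction, and in Section~\ref{sec:profiles} we prescribe the trade-off. The cube is built in Section~\ref{sec:proofC}.

\subsection{The model functions}\label{sec:model}

Consider timed paths $(x,v)$ in $\R$. Let $\psi(v,b)$ be the infimum of the costs of those which go from $0$ to $v$ and satisfy $\int v^4\,dx\le b$. This function is finite, even in $v$, and nonincreasing in $b$.

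\begin{lemma}\label{lem:psi}
There is $c_0>0$ such that $\psi(0,b)=c_0(b^-)^{1/5}$. Moreover, for $\eps\ge0$,
\[
\psi(v,b-\eps)\le\psi(v,b)+c_0\eps^{1/5},\qquad \psi(v,b)\ge\psi(0,b)-|v|.
\]
\end{lemma}

\begin{proof}
Scaling $(x,v)$ gives the formula for $\psi(0,b)$, with $c_0=\psi(0,-1)$. Consider a path from $0$ to $0$ of cost $\kappa$ with $\int v^4\,dx\le-1$, and let $V=\max|v|$. Lemma~\ref{lem:cost}(a) gives $V^4\kappa\ge2$. Lemma~\ref{lem:cost}(b), with $q=v^2$ and $\lambda=V^{-4}$, gives $\kappa\ge V^{-2}\int v^2|dv|\ge 2V/3$. Hence $\kappa^5\ge2(2/3)^4$, and $c_0>0$. The two inequalities follow by prepending a loop at $0$, and by returning from $v$ to $0$ with the clock stopped.
\end{proof}

For $D\ge0$ and $\sigma\ge1$, define
\[
\Phi(v,b;D,\sigma)=\inf\Bigl\{\psi(v,b_1)+\frac{D^2}{2\beta}+c_0a^{1/5}\ :\ b_1\in\R,\ \beta>0,\ a\ge0,\ b_1+\beta-\sigma^2a\le b\Bigr\}.
\]
The three terms will be the costs of a final manoeuvre, of a trip of weighted length $D$, and of gaining budget at a site of efficiency $\sigma^2$. The function $\Phi$ is nonincreasing in $b$ and $\sigma$, and nondecreasing in $D$.

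\begin{lemma}\label{lem:Phi}
\begin{enumerate}[(a)]
\item $\Phi$ is continuous in $(b,D,\sigma)$. More precisely, for $\eps\geq0$ and $1\le\sigma'\le\sigma$,
\begin{align*}
\Phi(v,b-\eps;D,\sigma)&\le\Phi(v,b;D,\sigma)+c_0\eps^{1/5},\\
\Phi(v,b;D+\eps,\sigma)&\le\Phi(v,b;D,\sigma)+\eps/2+c_0\eps^{1/5},\\
\Phi(v,b;D,\sigma')&\le(\sigma/\sigma')^{2/5}\,\Phi(v,b;D,\sigma).
\end{align*}
\item For fixed $v$ and $b$, we have $\Phi(v,b;D,2)\to\infty$ as $D\to\infty$.
\item For $B>0$,
\[
\Phi(0,-B;D,\sigma)=\inf_{\beta>0}\Bigl\{\frac{D^2}{2\beta}+c_0\sigma^{-2/5}(B+\beta)^{1/5}\Bigr\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the three inequalities in (a), replace $(\beta,a)$ by $(\beta,a+\eps)$, by $(\beta+\eps,a+\eps)$, and by $(\beta,(\sigma/\sigma')^2a)$, respectively. The second uses $(D+\eps)^2/(\beta+\eps)\le D^2/\beta+\eps$.

For (b), a bound on the sum defining $\Phi$ bounds $a$ and, by Lemma~\ref{lem:psi}, also $b_1^-$. It therefore bounds $\beta$, and then $D$.

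In (c), the constraint implies $b_1^-+\sigma^2a\ge B+\beta$. Hence $(b_1^-)^{1/5}+a^{1/5}\ge(b_1^-+a)^{1/5}\ge\sigma^{-2/5}(B+\beta)^{1/5}$. Equality is attained with $b_1=0$.
\end{proof}

For a set $\cA\subseteq[0,\infty)\times[1,2]$ containing $(0,1)$, we define a function on $G$ by
\[
\xi_\cA(g)=x(g)+\inf_{(D,\sigma)\in\cA}\Phi\bigl(v(g),b(g);D,\sigma\bigr).
\]
Note that $\xi_\cA(e)=0$.

\subsection{Tracks}\label{sec:tracks}

Fix positive parameters $\rho,\alpha,X,L,\theta$. The associated \emph{track} is the smooth horizontal curve $\Gamma:\R\to M$ given by
\[
y_j=\rho(e^{i\varphi_j}-1),\qquad z_j=\tfrac12\rho^2(\varphi_j-\sin\varphi_j),\qquad s(t)=\frac{1-\cos\varphi_2}{2\bigl(1+L(1+\cos\varphi_1)\bigr)},
\]
where $\varphi_1=t$ and $\varphi_2=Xt^2/(t^2+\alpha)$. We have $\Gamma(0)=e$ and $0\le s(t)\le1$.

The track is not algebraic, but horizontality and finitely many polynomial equations determine it. Define polynomials on $M$ by
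\[
T_j=\frac{2z_j}{\rho^2}+\frac{\im y_j}{\rho},\qquad C_j=1+\frac{\re y_j}{\rho},\qquad W=\theta\bigl(|y_1|^{12}+|y_2|^{12}+z_1^6+z_2^6+s^{12}\bigr),
\]
\[
E=\sum_{j=1}^2\bigl(|y_j+\rho|^2-\rho^2\bigr)^2+\bigl(T_2(T_1^2+\alpha)-XT_1^2\bigr)^2+\bigl(2s(1+L(1+C_1))-1+C_2\bigr)^2.
\]
Along $\Gamma$ we have $T_j=\varphi_j$ and $C_j=\cos\varphi_j$, so $E=0$ there. Both $W$ and $E$ have degree $12$. By homogeneity, $W$ is comparable to $d(e,\cdot)^{12}$, and $E\le C(1+W)$. From now on, $C$ denotes a constant which may depend on the track and may change from line to line.

For $t\ge0$, put
\[
D(t)=2\int_0^tW(\Gamma)\,|d\Gamma|,\qquad \sigma(t)=1+s(t)^2,\qquad \cA_\Gamma=\{(D(t),\sigma(t)):t\ge0\}.
\]
For positive integers $l$, let
\[
p_l=W+l^2E-1/l.
\]
The next lemma says that curves of bounded $p_l^+$-weighted length must follow the track.

\begin{lemma}\label{lem:track}
Let $m_l$ be horizontal curves in $M$, defined for a sequence $l\to\infty$, such that $W\le2/l$ at the initial point of $m_l$ and
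\[
\limsup_l\ 2\int_{m_l}p_l^+\,|dm|\le D<\infty.
\]
Suppose that the $s$-coordinates of the terminal points converge to $s_\infty$. Then there is $t\ge0$ with $D(t)\le D$ and $s(t)=s_\infty$.
\end{lemma}

\begin{proof}
If $W\le2/l$ at the terminal point for infinitely many $l$, then $s_\infty=0$ and we take $t=0$. Otherwise, discard the part of $m_l$ before the last time at which $W=2/l$. The initial points then tend to $e$, and along $m_l$ we have
\[
p_l\ge W/2+l^2E\ge1/l+l^2E.
\]
So the curves stay in a fixed compact set, their lengths are $O(l)$, and $\int E\,|dm|=O(l^{-2})$. By the Cauchy--Schwarz inequality, $\int\sqrt E\,|dm|\to0$. Also $\max_{m_l}E\to0$, because $E$ is uniformly Lipschitz with respect to arclength, starts near $0$, and has integral tending to $0$.

We may therefore write $y_j+\rho=r_je^{i\varphi_j}$ along $m_l$, where $r_j\to\rho$ uniformly and $\varphi_j$ is continuous with initial value tending to $0$. Horizontality gives
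\[
dT_j=\rho^{-2}\im\bigl((\bar y_j+\rho)\,dy_j\bigr)=\frac{r_j^2}{\rho^2}\,d\varphi_j,\qquad\text{so}\qquad|dT_j-d\varphi_j|\le C\sqrt E\,|dm|.
\]
Hence $T_j-\varphi_j\to0$ uniformly. Together with $E\to0$, this shows that $m_l-\Gamma(T_1(m_l))\to0$ uniformly in coordinates.

Pass to a subsequence along which the terminal values of $T_1$ converge, say to $t$. Then $s(t)=s_\infty$. The functions $s$, $W(\Gamma)$ and $|\Gamma'|$ are even in $t$, so the case $t<0$ is symmetric to the case $t>0$, and we treat only the latter.

Take $0<t_0<\dots<t_r<t$. For large $l$, the curve $m_l$ has subarcs with disjoint interiors along which $T_1$ passes from $t_{j-1}$ to $t_j$ without leaving $[t_{j-1},t_j]$. On such a subarc $p_l^+\ge\min_{[t_{j-1},t_j]}W(\Gamma)-o(1)$. Its length is at least $|\pi\Gamma(t_j)-\pi\Gamma(t_{j-1})|-o(1)$, where $\pi$ is the projection to the first layer. Summing over $j$ and refining the partition gives $D\ge D(t)$.
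\end{proof}

\subsection{Horofunctions from tracks}\label{sec:limit}

\begin{prop}\label{prop:main}
For every track $\Gamma$, the function $\xi_{\cA_\Gamma}$ belongs to $\bhor G$.
\end{prop}

\begin{proof}
Put $R=l^3$, and write points of $N$ as $n=(\delta_Rm,v)$. Thus $m$, and its coordinate $s$, are rescaled variables, and $|dn|^2=R^2|dm|^2+dv^2$. Define
\[
P_l(n)=(1+s^2)v^2+p_l(m)/R .
\]
We will use the estimates
\begin{equation}\label{eq:basic}
P_l\ge p_l/R,\qquad P_l\ge v^2-1/(lR),\qquad|p_l|/R\le C(1+W)/l .
\end{equation}

The polynomial $P_l$ has degree $12$, and it is irreducible. Indeed, a nonconstant factor not involving $v$ would divide both $1+s^2$ and $p_l$. This is impossible, because the coefficient of $z_1^6$ in $p_l$ is the constant $\theta$. A factorization into two factors linear in $v$ would have nowhere vanishing leading coefficients, and so would give a zero of $P_l$ over every $m$. This is impossible where $p_l(m)>0$.

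The point $n_0=(e,(lR)^{-1/2})$ is a nonsingular zero of $P_l$. By Theorem B, $x+u_{P_l}$ is a horofunction of $G$ up to a constant. So it suffices to fix $g=(n_g,\mu)$, put $\bar v=v(g)$ and $b=b(g)$, and prove that
\begin{equation}\label{eq:goal}
\lim_{l\to\infty}u_{P_l}(g)=\inf_{t\ge0}\Phi\bigl(\bar v,b;D(t),\sigma(t)\bigr).
\end{equation}
In the unscaled coordinates of $N$ we have $P_l\to v^2$ coefficientwise. In particular $\mu(P_l^2)\to b$.

\medskip\noindent\emph{Step 1: the upper bound.}
Fix $t\ge0$ and $\eps>0$, and write $D=D(t)$ and $\sigma=\sigma(t)$. Take $b_1\in\R$, $\beta>0$ and $a\ge0$ with $b_1+\beta-\sigma^2a<b$. Starting at $n_0$, concatenate the following timed paths.
\begin{enumerate}
\item Move $v$ to $0$ with the clock stopped. The cost is $o(1)$ and the budget is $0$.
\item With $v=0$, let $m$ follow $\Gamma$ from $\Gamma(0)$ to $\Gamma(t)$, with the clock given by
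\[
dx=\frac{\beta R^2}{D}\cdot\frac{|dm|}{W+1/l}.
\]
\item With $m=\Gamma(t)$ fixed, run a loop $(x,v)$ based at $v=0$, with $\int v^4\,dx\le-a$ and cost at most $c_0a^{1/5}+\eps$. Here $P_l=\sigma v^2+o(1)$, so the budget is at most $-\sigma^2a+o(1)$.
\item Return along $\Gamma$ to $m=e$, with the clock as in 2.
\item With $v=0$, follow a fixed horizontal curve, in the unscaled coordinates, to the $M$-component of $n_g$. Let the clock advance so fast that the cost is at most $\eps$. The budget is $o(1)$.
\item Run a path $(x,v)$ from $0$ to $\bar v$, with $\int v^4\,dx\le b_1$ and cost at most $\psi(\bar v,b_1)+\eps$. The budget is at most $b_1+o(1)$.
\end{enumerate}
If $t=0$, omit 2 and 4. During 2 and 4 we have $P_l=(W-1/l)/R$, and the integral of $(W+1/l)|dm|$ over the round trip is $D+o(1)$. So these two parts together use a budget of at most $\beta+o(1)$. By Lemma~\ref{lem:cost}(c), they cost at most $D^2/(2\beta)+o(1)$.

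For large $l$ the total budget is less than $\mu(P_l^2)$. Since $\Phi$ is continuous in $b$, we get $\limsup_lu_{P_l}(g)\le\Phi(\bar v,b;D(t),\sigma(t))$.

\medskip\noindent\emph{Step 2: a priori bounds.}
For the lower bound, pass to a subsequence and choose timed paths $\gamma_l$, admissible for $u_{P_l}(g)$, whose costs converge to $\kappa=\liminf_lu_{P_l}(g)$. This is finite by Step 1. From now on $C$ may also depend on $g$, but not on $l$. Along $\gamma_l$, set
\[
K=\max(1,\max|P_l|),\qquad A=\int|P_l|\,|dn|,\qquad r=\max d(e,m),\qquad V=\max|v|.
\]
Lemma~\ref{lem:cost}(b), with $q=P_l$ and $\lambda=K^{-2}$, gives $A\le CK$. By \eqref{eq:basic},
\[
A\ge\int p_l^+|dm|\ge\int(W-1)^+|dm|\ge r^{13}/C-C,\qquad A\ge\int(v^2-1)^+|dv|\ge V^3/3-V.
\]
Since $|s|\le r$ and $\frac2{13}+\frac23<\frac{12}{13}$, it follows that
\[
K\le(1+r^2)V^2+C(1+r^{12})\le C(1+A)^{12/13}\le CK^{12/13}.
\]
So $K$, $A$, $r$ and $V$ are bounded independently of $l$. Consequently, writing $h=1+s^2$, we have $P_l=hv^2+o(1)$ uniformly along $\gamma_l$. Lemma~\ref{lem:cost}(a) and the budget constraint also give $\int P_l^2\,|dx|\le C$.

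Pass to a further subsequence along which
\[
\int_{\gamma_l}p_l^+|dm|\to D,\qquad\max_{\gamma_l}h\to\sigma.
\]
Split the curve $m(\cdot)$ at a point where $h$ is maximal. One of the two pieces carries at most half of the integral of $p_l^+$. For large $l$ we have $W\le2/l$ at both ends of the whole curve, so Lemma~\ref{lem:track} applies to that piece, reversed if necessary, along a subsequence. It gives $t\ge0$ with $D(t)\le D$ and $\sigma(t)=\sigma$. As $\Phi$ is nondecreasing in $D$, it remains to prove that
\begin{equation}\label{eq:lower}
\kappa\ge\Phi(\bar v,b;D,\sigma).
\end{equation}

\medskip\noindent\emph{Step 3: splitting the path.}
Fix a small $\eta>0$, with $\eta<|\bar v|$ if $\bar v\ne0$. Let $U$ be the set of times at which $|v|>\eta$. In this step, $o(1)$ refers to $l\to\infty$ with $\eta$ fixed, and $C$ does not depend on $\eta$.

For large $l$ we have $P_l\ge v^2/2\geq\eta^2/2$ on $U$. Hence $\int_U|dn|$ and $\int_U|dx|$ are bounded in terms of $\eta$, and $\int_Uv^4|dx|\le C$. In particular $\int_U|dm|=O(1/R)$. Since $|p_l|\le Cl^2$ along $\gamma_l$, we get $\int_Up_l^+|dm|=o(1)$. Moreover, if $h_J$ denotes the value of $h$ at the right endpoint of a component $J$ of $U$, then
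\begin{equation}\label{eq:freeze}
\sum_J\Bigl|\int_JP_l^2\,dx-h_J^2\int_Jv^4\,dx\Bigr|=o(1).
\end{equation}
We estimate three disjoint parts of the path.

\emph{The last component.} If $\bar v\ne0$, one component $J_0$ of $U$ contains the terminal time, and $h_{J_0}=1+o(1)$. Put $b_1=\int_{J_0}v^4\,dx$. Prepending a segment from $v=0$ to $v=\pm\eta$ shows that $\cost(J_0)\ge\psi(\bar v,b_1)-\eta$. If $\bar v=0$, put $J_0=\emptyset$ and $b_1=0$, and the same inequality holds.

\emph{The other components.} Each of these begins and ends with $|v|=\eta$. Let $U_-$ be the union of those with $\int_Jv^4\,dx<0$, and put $a=-\int_{U_-}v^4\,dx\geq0$. Concatenate the corresponding pieces of $(x,|v|)$, and join both ends to $v=0$ with the clock stopped. This gives a loop at $0$, so $\cost(U_-)\ge c_0a^{1/5}-2\eta$.

\emph{The complement of $U$.} Put $\beta=\int_{U^c}P_l^2\,dx$ and $\kappa'=\cost(U^c)$. For large $l$ we have $|P_l|\le C\eta^2$ on $U^c$, so $\beta\ge-C\eta^4$ by Lemma~\ref{lem:cost}(a). Also
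\[
\int_{U^c}|P_l|\,|dn|\ge\int_{U^c}p_l^+|dm|=D+o(1).
\]
For each fixed $\lambda>0$ and all small enough $\eta$, Lemma~\ref{lem:cost}(b) therefore gives
\[
\kappa'+\lambda\beta\ge\sqrt{2\lambda-C\lambda^2\eta^4}\;(D+o(1)).
\]

By \eqref{eq:freeze}, the budget constraint implies $b_1+\beta-\sigma^2a\le b+o(1)$. The numbers $b_1,a,\beta,\kappa'$ are bounded independently of $l$ and $\eta$. Let $l\to\infty$ and then $\eta\to0$ along subsequences for which they converge, and keep the same names for the limits. We obtain $\beta\ge0$ and
\[
b_1+\beta-\sigma^2a\le b,\qquad\kappa\ge\psi(\bar v,b_1)+c_0a^{1/5}+\kappa',\qquad\kappa'+\lambda\beta\ge\sqrt{2\lambda}\,D\quad\text{for all }\lambda>0.
\]
If $\beta>0$, optimizing in $\lambda$ gives $\kappa'\ge D^2/(2\beta)$, and \eqref{eq:lower} follows. If $\beta=0$, then $D=0$, so $\kappa\ge\Phi(\bar v,b+\eps;0,\sigma)$ for every $\eps>0$, and \eqref{eq:lower} follows by continuity. This proves \eqref{eq:goal}.
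\end{proof}

\subsection{Prescribing the trade-off}\label{sec:profiles}

\begin{prop}\label{prop:profiles}
Let $0=D_0<D_1<\cdots$ tend to infinity, let $1=\sigma_0<\sigma_1<\dots<2$, and put $\cA=\{(D_j,\sigma_j):j\ge0\}$. Then $\xi_\cA\in\bhor G$.
\end{prop}

\begin{proof}
Fix $0<\eps<1$ and an integer $J\geq1$. We will find a track with the following two properties.
\begin{enumerate}[(i)]
\item For each $j<J$, some $t\geq0$ satisfies $D(t)\le D_j+\eps$ and $\sigma(t)\ge\sigma_j-\eps$.
\item For each $t\ge0$, either $D(t)\ge D_J-\eps$, or there is $j<J$ with $D(t)\ge D_j-\eps$ and $\sigma(t)\le\sigma_j+\eps$.
\end{enumerate}
By Lemma~\ref{lem:Phi}(a) and (b), such tracks satisfy $\xi_{\cA_\Gamma}\to\xi_\cA$ pointwise as $\eps\to0$ and $J\to\infty$. The result then follows from Proposition~\ref{prop:main}, since $\bhor G$ is closed.

Put $\theta=\eps/(4J)$, $a_0=\sqrt\eps/2$, and $a_j=\sqrt{\sigma_j-1}$ for $j\ge1$. For $0\le j<J$, choose a positive integer $k_j$ with
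\[
\Bigl|\tfrac{4\theta}{13}\,k_ja_j^{13}-(D_{j+1}-D_j)\Bigr|\le\theta .
\]
Let $h_1,\dots,h_r$ be the list consisting of a block of $k_0$ copies of $a_0$, then a block of $k_1$ copies of $a_1$, and so on. Let $\Delta_\nu=[2\pi(\nu-1),2\pi\nu]$, with midpoint $t_\nu$.

We claim that the parameters can be chosen so that, for each $\nu\le r$, the maximum of $s$ on $\Delta_\nu$ is as close as we like to $h_\nu$, and the increase of $D(\cdot)$ over $\Delta_\nu$ is as close as we like to $\frac{4\theta}{13}h_\nu^{13}$. We choose them in the order $\alpha,X,L,\rho$.

As rational functions of $\alpha$, the quantities $\omega_\nu=t_\nu^2/(t_\nu^2+\alpha)$ have distinct poles and so are linearly independent. Hence, for all but countably many $\alpha>0$, the numbers $\omega_1,\dots,\omega_r$ are linearly independent over $\mathbb Q$. Fix such an $\alpha$, and write $f(t)=(1-\cos\varphi_2(t))/2$. Since $\varphi_2(t_\nu)=X\omega_\nu$, Kronecker's theorem provides $X>0$ for which all the values $f(t_\nu)$ are as close as we like to the values $h_\nu$.

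Next, $s=fw$ with $w(t)=1/(1+L(1+\cos t))$. On $\Delta_\nu$ the function $w$ increases to $w(t_\nu)=1$ and then decreases, and it tends to $0$ away from $t_\nu$ as $L\to\infty$. Thus $\max_{\Delta_\nu}s\to f(t_\nu)$. In the derivative
\[
(s^{13})'=(f^{13})'w^{13}+f^{13}(w^{13})',
\]
the first term tends to $0$ in $L^1(\Delta_\nu)$, while $|(w^{13})'|\,dt$ converges weakly to a mass $2$ at $t_\nu$. So the total variation of $s^{13}$ on $\Delta_\nu$ tends to $2f(t_\nu)^{13}$. Fix a large $L$.

Finally, $s$ does not depend on $\rho$, and the other coordinates of $\Gamma$ tend to $0$ in $C^1([0,2\pi r])$ as $\rho\to0$. So the increase of $D(\cdot)$ over $\Delta_\nu$ tends to $2\theta\int_{\Delta_\nu}s^{12}|ds|$, which is $\frac{2\theta}{13}$ times the total variation of $s^{13}$. This proves the claim.

With sufficiently accurate choices, $D(t)$ is within $\eps/2$ of $D_j$ at the start of the block of copies of $a_j$, and within $\eps/2$ of $D_J$ at $t=2\pi r$. Throughout that block $\sigma(t)\le\sigma_j+\eps$. Its first interval increases $D(t)$ by at most $\eps/2$ and contains a point with $\sigma(t)\ge\sigma_j-\eps$. This gives (i) and (ii).
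\end{proof}

\subsection{Proof of Theorem C}\label{sec:proofC}

Put $I_0=\{1\}$, and $I_j=[2-\frac1{2j},\,2-\frac1{2j+1}]$ for $j\ge1$. These sets are disjoint and increasing. Abbreviate $\phi(B;D,\sigma)=\Phi(0,-B;D,\sigma)$. By Lemma~\ref{lem:Phi}(c), for $B>0$ the function $\phi$ is strictly decreasing in $\sigma$, and
\[
\phi(B;D,\sigma)\ge c_0\sigma^{-2/5}B^{1/5},\qquad\lim_{B\to\infty}B^{-1/5}\phi(B;D,\sigma)=c_0\sigma^{-2/5}.
\]

Set $D_0=0$ and $D_1=1$. Given $D_j$ with $j\ge1$, choose $B_j>0$ so large that
\begin{equation}\label{eq:earlier}
\phi(B_j;D_j,\min I_j)<c_0(\max I_{j-1})^{-2/5}B_j^{1/5}.
\end{equation}
Then use Lemma~\ref{lem:Phi}(b) to choose $D_{j+1}\ge D_j+1$ so large that
\begin{equation}\label{eq:later}
\phi(B_i;D_{j+1},2)>\phi(B_i;D_i,1)\qquad\text{for }1\le i\le j.
\end{equation}

For $\boldsymbol\sigma=(\sigma_j)_{j\ge1}$ in the Hilbert cube $\prod_{j\ge1}I_j$, put $\sigma_0=1$ and let $\xi_{\boldsymbol\sigma}=\xi_\cA$ with $\cA=\{(D_j,\sigma_j):j\geq0\}$. By Proposition~\ref{prop:profiles}, $\xi_{\boldsymbol\sigma}\in\bhor G$.

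The map $\boldsymbol\sigma\mapsto\xi_{\boldsymbol\sigma}$ is continuous. Indeed, at a fixed point $g$, Lemma~\ref{lem:Phi}(b) shows that the infimum defining $\xi_{\boldsymbol\sigma}(g)$ is attained among finitely many indices which do not depend on $\boldsymbol\sigma$. Each of these terms is continuous in $\boldsymbol\sigma$.

The map is also injective. Choose $g_j\in G$ with $x(g_j)=v(g_j)=0$ and $b(g_j)=-B_j$. At $g_j$, the term with index $j$ is smaller than every earlier term by \eqref{eq:earlier}, and smaller than every later term by \eqref{eq:later}. Hence
\[
\xi_{\boldsymbol\sigma}(g_j)=\phi(B_j;D_j,\sigma_j),
\]
and this value determines $\sigma_j$.

A continuous injection of a compact space into a Hausdorff space is an embedding, so $\bhor G$ contains a Hilbert cube. The remaining assertions follow because every compact metrizable space embeds in the Hilbert cube. \qed

\medskip

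We have made no attempt to minimize the rank or the step. The two Heisenberg factors of $N$ are what allow the tracks to be transcendental, and they make $G$ non-metabelian.

\begin{question}
What is the smallest step in which the horofunction boundary of a Carnot group can be infinite-dimensional? By Theorems A and C it lies between $3$ and $25$. Is the boundary of a metabelian Carnot group always finite-dimensional?
\end{question}

\end{document}
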